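\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\FF}{{\mathbb F}_2}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\Tet}{{\mathcal T}}
\newcommand{\PSL}{\mathrm{PSL}_2}
\newcommand{\ev}{\Sigma_{\mathrm{ev}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Isom}{Isom}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thmA}{\ref{main}. Theorem}
\newtheorem*{thmB}{\ref{examples}. Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

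\begin{document}

\title{Fibering, commensurability, and the tetrahedral group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if a fibered and a non-fibered hyperbolic knot complement in $\ZZ/2\ZZ$-homology spheres are commensurable, then their commensurator contains the tetrahedral group $A_4$. This gives an obstruction that needs neither the genericity nor the character variety hypothesis of a theorem of Calegari and Dunfield. We also show that genericity alone is not enough: there are infinitely many commensurable pairs of generic knot complements in $\ZZ/2\ZZ$-homology spheres in which exactly one member fibers.
\end{abstract}

\maketitle

\section{Introduction}

Thurston's Virtual Fibration Conjecture is now a theorem \cite{Agol, Wise}, so every finite volume hyperbolic 3-manifold is commensurable to one that fibers over $S^1$. There are still obstructions if the fibered manifold is required to be a knot complement. Call a 1-cusped hyperbolic 3-manifold \emph{generic} if it is non-arithmetic and the cusp of its orientable commensurator orbifold is \emph{flexible}, meaning a torus or a pillowcase $S^2(2,2,2,2)$. Write $X_0(M)$ for the component of the $\PSL\CC$-character variety containing the discrete faithful character. A representation is \emph{non-integral} if one of its traces is not an algebraic integer. Calegari and Dunfield proved:

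\begin{theorem}[{\cite[Thm.~6.1]{CD}}]\label{CDthm}
If $M$ is a generic knot complement in a $\ZZ/2\ZZ$-homology sphere, and some non-integral reducible representation has its character on $X_0(M)$, then no knot complement in a $\ZZ/2\ZZ$-homology sphere commensurable to $M$ is fibered.
\end{theorem}

The hypothesis forces $M$ to be non-fibered, but it is hard to check, as one has to locate $X_0(M)$. It was verified for the non-fibered 2-bridge knots $K(p,q)$ with $p<40$ in \cite{CD}, for non-fibered twist knots by Hoste and Shanahan \cite{HS}, and for non-fibered double twist knots by Macasieb, Petersen, and van Luijk \cite{MPL}. More is known when both knots lie in $S^3$. Reid and Walsh showed that a hyperbolic 2-bridge knot complement is commensurable to no other knot complement in $S^3$ \cite{RW}. Boileau, Boyer, Cebanu, and Walsh showed the same for every generic non-fibered knot \cite{BBCW}. On the other side, the commensurable pairs of fibered and non-fibered manifolds in \cite[\S 8]{CD} are either not generic, like the dodecahedral knots of \cite{AR}, or have 2-torsion in their homology, like the manifolds of \cite{HMW}. So it is natural to ask whether the character variety can be removed from Theorem~\ref{CDthm}:

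\begin{question}\label{quest}
Is fibering a commensurability invariant of generic knot complements in $\ZZ/2\ZZ$-homology spheres?
\end{question}

We show that the answer is yes unless the commensurator contains $A_4$, and that it is no in general. Let $\Comm(M)$ be the commensurator of $\pi_1(M)$ in $\PSL\CC$. Recall that $M$ has \emph{hidden symmetries} if $\pi_1(M)$ is not normal in $\Comm(M)$.

\begin{thmA}
Let $M_1$ and $M_2$ be commensurable hyperbolic knot complements in $\ZZ/2\ZZ$-homology spheres. Assume that one of the following holds.
\begin{enumerate}
\item[(a)] $\Comm(M_1)$ has no subgroup isomorphic to $A_4$.
\item[(b)] $M_1$ has no hidden symmetries.
\item[(c)] $M_1$ is generic, and $X_0(M_1)$ contains the character of a reducible representation having an eigenvalue that is not a root of unity.
\item[(d)] $M_1$ is arithmetic, with invariant trace field other than $\QQ(i)$ and $\QQ(\sqrt{-3})$.
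\end{enumerate}
Then $M_1$ fibers over $S^1$ if and only if $M_2$ does.
\end{thmA}

The main case is (a), which does not assume genericity. It applies, for instance, whenever the invariant trace field has a real embedding. Case (c) contains Theorem~\ref{CDthm}. Case (b) is elementary, but it covers every generic knot in $S^3$, and in particular all non-fibered hyperbolic 2-bridge knots. Our second theorem answers Question~\ref{quest}.

\begin{thmB}
Infinitely many commensurability classes contain generic knot complements $M_+$ and $M_-$ in $\ZZ/2\ZZ$-homology spheres, of equal volume, such that $M_+$ fibers over $S^1$ and $M_-$ does not. Moreover, the Alexander polynomial of $M_-$ is not monic, and $\pi_1(M_-)$ has a non-abelian reducible representation which is non-integral.
\end{thmB}

Thus Theorem~\ref{CDthm} becomes false if its hypothesis is weakened to non-fiberedness, or to a non-monic Alexander polynomial, or even if $X_0(M)$ is just replaced by the whole character variety.

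The idea behind Theorem~\ref{main} is to find a cover of the commensurator orbifold, of degree at most two, whose first Betti number is positive. Such a cover forces the cohomology classes of $M_1$ and $M_2$ to agree. We build it by branching over singular edges of even order. This can fail only if such edges run into a dead end, which happens only at vertices of type $A_4$ or $A_5$.

For Theorem~\ref{examples}, we start from an orbifold with such dead ends. It is the complement of a system of lines in a Euclidean orbifold in two different ways, and each way gives a fibered 12-fold cover. We then do surgery on a knot that is transverse to one fibration and has zero periods in the other.

Section~\ref{doubles} gives a criterion for two knot complements to fiber simultaneously, and Section~\ref{singular} studies singular sets. Theorem~\ref{main} is proved in Section~\ref{proof} and applied in Section~\ref{applies}. Section~\ref{seed} constructs the orbifold and the knot, and Section~\ref{pairs} proves Theorem~\ref{examples}. Our examples have 3-torsion in their homology, and we do not settle the analogue of Question~\ref{quest} for integral homology spheres.

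\section{Double covers and fibering}\label{doubles}

Manifolds and orbifolds are orientable unless built from reflections, and we identify cusped ones with their compact cores. We abbreviate ``hyperbolic knot complement in a $\ZZ/2\ZZ$-homology sphere'' to \emph{mod 2 knot complement}. If $\partial M$ is a torus, the image of $H_1(\partial M;\FF)\to H_1(M;\FF)$ has dimension one. So a 1-cusped hyperbolic manifold is a mod 2 knot complement exactly when $H_1(M;\FF)\cong\FF$, and then $H_1(\partial M;\FF)$ maps onto $H_1(M;\FF)$.

For such an $M$ there is a surjection $\phi_M\colon\pi_1(M)\to\ZZ$, unique up to sign. By Stallings' theorem, $M$ fibers if and only if $\ker\phi_M$ is finitely generated \cite{Stallings}. The squares in $\pi_1(M)$ generate a subgroup of index two, and we write $M'$ for the corresponding cover.

\begin{lemma}\label{double}
The manifold $M'$ has one cusp, and $b_1(M')=1$.
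\end{lemma}

\begin{proof}
There is one cusp because $H_1(\partial M;\FF)\to H_1(M;\FF)$ is onto. In the transfer sequence
\[
H^0(M;\FF)\to H^1(M;\FF)\to H^1(M';\FF)\to H^1(M;\FF)
\]
the first map is an isomorphism, so the last is injective. Hence $1\le b_1(M')\le\dim H^1(M';\FF)\le 1$.
\end{proof}

\begin{lemma}\label{criterion}
Let $M_1$ and $M_2$ be mod 2 knot complements. Suppose that $M_1'$ and $M_2'$ both cover an orbifold $O$ with $b_1(O)>0$. Then $M_1$ fibers if and only if $M_2$ does. In particular, this holds if $\pi_1(M_1)$ and $\pi_1(M_2)$ lie in a lattice that has a subgroup of index at most two with infinite abelianization.
\end{lemma}

\begin{proof}
Choose a non-zero $\psi\colon\pi_1(O)\to\ZZ$. By Lemma~\ref{double}, $\psi$ and $\phi_{M_i}$ have the same kernel on $\pi_1(M_i')$. This kernel has finite index in both $\ker\psi$ and $\ker\phi_{M_i}$. So each $M_i$ fibers exactly when $\ker\psi$ is finitely generated. For the last statement, note that a subgroup of index at most two contains all squares.
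\end{proof}

Lemma~\ref{criterion} applies whenever $O$ has a torus cusp. Indeed, the underlying space $|O|$ then has a torus boundary component, so $b_1(O)=b_1(|O|)>0$.

\section{The singular set of a quotient}\label{singular}

Orbifolds covered by knot complements in $S^3$ have been studied by killing the peripheral subgroup; see \cite[\S 4]{BBCW} and \cite{Hoffman}. In that setting a pillowcase cusp always gives a double cover with a torus cusp \cite{BBCW}. The following is a mod 2 version of those arguments.

\begin{proposition}\label{forest}
Suppose that a mod 2 knot complement $M$ covers $Q=\HH^3/\Gamma$, where $\Gamma\subset\PSL\CC$ contains no copy of $A_4$. Then the cusp of $Q$ is flexible, and $Q$ has a cover of degree at most two with a torus cusp.
\end{proposition}

\begin{proof}
Let $P\subset\Gamma$ be the cusp group. As $M$ has one cusp, $\Gamma=\pi_1(M)P$. A homomorphism $\Gamma\to\ZZ/2\ZZ$ that kills $P$ also kills $\pi_1(\partial M)$, and hence $\pi_1(M)$. Therefore
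\begin{equation}\label{inject}
H^1(\Gamma;\FF)\to H^1(P;\FF)\quad\text{is injective.}
\end{equation}

We may assume that the cusp is not a torus, so that $\partial|Q|$ is a sphere. Classes in $H^1(|Q|;\FF)\subset H^1(\Gamma;\FF)$ vanish on $P$. So $H^1(|Q|;\FF)=0$, and by duality $|Q|$ is a $\ZZ/2\ZZ$-homology ball.

The singular set of $Q$ consists of circles and a graph whose interior vertices are trivalent. Let $\ev$ be the union of the edges and circles of even order. If $Z\subset\ev$ is a properly embedded 1-manifold, then linking number with $Z$ modulo 2 defines a homomorphism
\[
w_Z\colon\Gamma\to\ZZ/2\ZZ .
\]
It is non-zero on the meridian of a singular edge or circle exactly when that edge or circle lies in $Z$. The group $P$ is generated by the meridians of the edges meeting $\partial|Q|$. So if $Z$ were a closed curve, $w_Z$ would contradict \eqref{inject}. Thus $\ev$ is a forest.

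Both $S_4$ and $A_5$ contain $A_4$, so every vertex of the singular set has type $(2,2,n)$. It has valence three in $\ev$ if $n$ is even. If $n$ is odd, it has valence two in $\ev$ and joins two edges of order 2. Hence the leaves of $\ev$ are exactly the cone points of even order on $\partial|Q|$, and the order is constant along any path in $\ev$ that avoids the vertices of valence three. We now go through the cusp types.

For $S^2(3,3,3)$, the forest has no leaves and so is empty. The singular set then has no vertices, so it is a compact 1-manifold with three endpoints, which is impossible. For $S^2(2,3,6)$, the forest is an arc, which cannot have order 2 at one end and 6 at the other. For $S^2(2,4,4)$, the forest is a tripod whose central vertex has type $(2,4,4)$, and this is not a spherical triple.

So the cusp is a pillowcase, and $\ev$ has four leaves. Each of its trees has at least two leaves, so we can join the leaves in pairs by two paths. Let $Z$ be the mod 2 sum of these paths. Then $w_Z$ is non-zero on the meridians of all four cone points, and the double cover it defines has a torus cusp.
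\end{proof}

\section{When fibering is a commensurability invariant}\label{proof}

\begin{theorem}\label{main}
Let $M_1$ and $M_2$ be commensurable mod 2 knot complements. Assume that one of the following holds.
\begin{enumerate}
\item[(a)] $\Comm(M_1)$ has no subgroup isomorphic to $A_4$.
\item[(b)] $M_1$ has no hidden symmetries.
\item[(c)] $M_1$ is generic, and $X_0(M_1)$ contains the character of a reducible representation having an eigenvalue that is not a root of unity.
\item[(d)] $M_1$ is arithmetic, with invariant trace field other than $\QQ(i)$ and $\QQ(\sqrt{-3})$.
\end{enumerate}
Then $M_1$ fibers over $S^1$ if and only if $M_2$ does.
\end{theorem}

\begin{proof}
Conjugate in $\Isom(\HH^3)$ so that $\pi_1(M_1)$ and $\pi_1(M_2)$ share a subgroup of finite index.

Suppose first that $M_1$ is not arithmetic. By Margulis' theorem, $\Gamma=\Comm(M_1)$ is a lattice, and it contains both groups. By Lemma~\ref{criterion}, it is enough to find $\Gamma'\subset\Gamma$ of index at most two with infinite abelianization. In case (a), this is Proposition~\ref{forest}. In case (b), $\Gamma$ acts on $H^1(M_1;\ZZ)\cong\ZZ$, and we take $\Gamma'$ to be the kernel of the action. By transfer, $H^1(\Gamma';\QQ)\cong\QQ$.

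In case (c), we use the fact that for generic $M_1$ every character on $X_0(M_1)$ is the restriction of a character of $\Gamma$ \cite[Lemma~4.2]{CD}. This gives $\rho\colon\Gamma\to\PSL\CC$ that is reducible on $\pi_1(M_1)$, where some element has an eigenvalue that is not a root of unity. Choose $N\subset\pi_1(M_1)$ normal and of finite index in $\Gamma$. Then $\rho(N)$ is non-trivial and reducible, so it has one or two fixed points on $\partial\HH^3$, and $\Gamma$ permutes them. The stabilizer $\Gamma'$ of one of these points has index at most two. The derivative at that point is a homomorphism $\Gamma'\to\CC^\times$ with infinite image, as required.

Now suppose that $M_1$ is arithmetic, with imaginary quadratic invariant trace field $k$. Then (b) and (c) fail. The Bianchi groups of $\QQ(i)$ and $\QQ(\sqrt{-3})$ contain $A_4$, so (a) implies (d), and we may assume (d). As $\pi_1(M_i')$ is generated by the squares in $\pi_1(M_i)$, it is conjugate into the image of the norm one group of a maximal order of $M_2(k)$ \cite[\S\S 8.2--8.3]{MR}. Such an order is the endomorphism ring of a rank two $\mathcal O_k$-lattice in $k^2$. The intersections of this lattice with lines realize every ideal class, so the number of cusps of the norm one group is at least the class number of $k$. By Lemma~\ref{double}, the class number is one, and so the lattice is free. Thus $M_1'$ and $M_2'$ both cover $\HH^3/\PSL(\mathcal O_k)$. This orbifold has a torus cusp because $\mathcal O_k^\times=\{\pm1\}$, and Lemma~\ref{criterion} applies.
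\end{proof}

\section{Knots to which the theorem applies}\label{applies}

Condition (a) can often be read off from the invariant trace field.

\begin{corollary}
Let $M$ be a non-fibered mod 2 knot complement with invariant trace field $k$. Suppose that $-1$ is not a sum of two squares in $k$, as is the case if $k$ has a real embedding, and so if $[k:\QQ]$ is odd. Then $M$ is not commensurable to a fibered mod 2 knot complement.
\end{corollary}

\begin{proof}
Since $M$ has a cusp, its invariant quaternion algebra is $M_2(k)$ \cite[\S 3.3]{MR}. The commensurator normalizes this algebra, so by the Skolem--Noether theorem it is conjugate into $\mathrm{PGL}_2(k)$. Suppose it contains $A_4$. The involutions in $A_4$ are commutators, so two of them lift to matrices $I,J\in\mathrm{SL}_2(k)$, and these satisfy $I^2=J^2=-1$ and $IJ=-JI$. Thus the quaternion algebra $(-1,-1)_k$ splits, which means that $-1$ is a sum of two squares in $k$. So (a) holds under our hypothesis.
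\end{proof}

\begin{corollary}
A generic non-fibered knot complement in $S^3$ is not commensurable to a fibered mod 2 knot complement. This applies to every non-fibered hyperbolic 2-bridge knot.
\end{corollary}

\begin{proof}
A non-arithmetic knot complement in $S^3$ is generic exactly when it has no hidden symmetries \cite[Prop.~9.1]{NR}. Hyperbolic 2-bridge knots other than the figure-8 knot, which fibers, have no hidden symmetries \cite{RW}. Now use (b).
\end{proof}

\section{An orbifold with two Euclidean descriptions}\label{seed}

\subsection*{The orbifold}
In the upper half-space over $\CC$, let $D$ be the region lying over the square with vertices $0,1,1+i,i$ and outside the unit hemispheres centered at $0$ and $1+i$. This is a right-angled triangular bipyramid with ideal vertices $1,i,\infty$. Its combinatorial symmetries are realized by isometries, and they form a group $\Sym(D)$ of order 12.

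Let $a_1,a_2,a_3$ be the reflections in the faces around one finite vertex, and $b_1,b_2,b_3$ those around the other. We use the same letters for the faces. Number them so that $a_j$ and $b_j$ share an edge, and read subscripts modulo 3. These reflections generate a Coxeter group $C$, whose relations say that the generators are involutions, that the $a_j$ commute, that the $b_j$ commute, and that $a_j$ commutes with $b_j$. Let $r\in\Sym(D)$ be the rotation that adds one to every subscript. Set
\[
\Lambda=C\rtimes\Sym(D),\qquad \Gamma_0=(C\rtimes\langle r\rangle)\cap\PSL\CC,\qquad Q_0=\HH^3/\Gamma_0 .
\]
The orbifold $Q_0$ has a single cusp, which is a pillowcase. The stabilizer $\Lambda_\infty$ of $\infty$ in $\Lambda$ is generated by the reflections in the sides and diagonals of the square. It is the full symmetry group of the square grid $\Omega=\{m+ni : m,n\in\ZZ,\ m+n\text{ odd}\}$.

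\begin{lemma}\label{maximal}
Every discrete subgroup $G$ of $\Isom(\HH^3)$ containing $\Gamma_0$ is contained in $\Lambda$.
\end{lemma}

\begin{proof}
Since $Q_0$ has one cusp, $G=\Gamma_0G_\infty$ and $\Lambda=\Gamma_0\Lambda_\infty$. So the horoball of height $\sqrt2$ about $\infty$ has the same orbit under $\Gamma_0$, $G$, and $\Lambda$. Its images at the three ideal vertices of $D$ are mutually tangent, and each meets only the faces through its center. Hence the orbit is a packing. It contains horoballs of diameter $\sqrt2$ centered at all points of $\Omega$. As $\Omega$ has spacing $\sqrt2$, there is no room for any others of this size. Thus $G_\infty$ preserves $\Omega$, and $G_\infty\subset\Lambda_\infty$.
\end{proof}

Let $R(x_1,x_2,x_3)=(x_3,x_1,x_2)$. Define homomorphisms $\theta_\pm\colon C\rtimes\langle r\rangle\to\Isom(\RR^3)$ by
\[
a_j\mapsto\text{reflection in }\{x_j=0\},\qquad
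b_j\mapsto\text{reflection in }\{x_{j\pm1}=1\},\qquad r\mapsto R .
\]
On $C$, the $j$th coordinate of $\theta_\pm$ is the retraction onto the infinite dihedral group $\langle a_j,b_{j\mp1}\rangle$ that deletes the other four letters. Both homomorphisms map $\Gamma_0$ onto
\[
E=\{x\mapsto Sx+2v : S\in\Tet,\ v\in\ZZ^3\},
\]
where $\Tet\cong A_4$ is generated by $R$ and the diagonal matrices in $\mathrm{SO}(3)$.

\begin{lemma}\label{swap}
A rotation of order four in $\Lambda_\infty$ conjugates $C\cap\ker\theta_-$ to $C\cap\ker\theta_+$.
\end{lemma}

\begin{proof}
Such a rotation is the product of an element of $C$ and the reflection in a diagonal of the square. One of these two reflections transposes two subscripts, and the other exchanges each $a_j$ with $b_j$. Both interchange the three pairs $\{a_j,b_{j+1}\}$ with the three pairs $\{a_j,b_{j-1}\}$.
\end{proof}

For either sign, remove from the cube $[0,1]^3$ the three closed edges $\{x_j=0,\ x_{j\mp1}=1\}$. What is left has the same face structure as $D$, with $a_j$ corresponding to $\{x_j=0\}$ and $b_j$ to $\{x_{j\pm1}=1\}$. The removed edges correspond to the ideal vertices. Identify the two so that $r$ becomes $R$. By reflection, this extends to a $\theta_\pm$-equivariant covering map $\HH^3\to U_\pm$. Here $U_\pm$ is the complement in $\RR^3$ of the lines on which $x_j$ is an even integer and $x_{j\mp1}$ is an odd integer, for some $j$. We call these lines \emph{rods}. Thus
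\[
U_+/E\ \cong\ Q_0\ \cong\ U_-/E .
\]
The manifold $U_\pm/2\ZZ^3$ is the familiar model of the Borromean rings complement as the 3-torus minus three coordinate circles.

\subsection*{Two covers}
Consider the subgroup of index 12 in $E$ given by
\[
H=\{x\mapsto R^nx+2v : n+v_1+v_2+v_3\equiv0\pmod 3\},
\]
and the function $h(x)=(x_1+x_2+x_3)/2$. An element of $H$ changes $h$ by the constant $v_1+v_2+v_3$. If this constant is zero then the element is a translation. So $H$ acts freely on $\RR^3$, and $N_\pm=U_\pm/H$ are manifolds covering $Q_0$ with degree 12.

\begin{lemma}\label{seeds}
Each $N_\pm$ is a mod 2 knot complement, and $h$ induces a fibration $N_\pm\to\RR/\ZZ$ representing $\phi_{N_\pm}$.
\end{lemma}

\begin{proof}
The fiber is the quotient of $\{h=0\}\cap U_\pm$ by the translations $2v$ with $v_1+v_2+v_3=0$. It is a torus with three punctures, one for each direction of rod. The monodromy permutes the punctures cyclically, so $N_\pm$ has one cusp. It acts on the homology of the closed torus as a rotation of order three. So its characteristic polynomial on the homology of the fiber is $(t^2+t+1)^2$, and $H_1(N_\pm;\ZZ)$ is the sum of $\ZZ$ and a group of order 9.
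\end{proof}

\subsection*{The knot}
Let $u=(1,2,4)$ and $y=\frac1{14}(9,1,13)$, and consider the line $\ell(\tau)=y+\tau u$. The quantities $2x_1-x_2$, $4x_1-x_3$, and $2x_2-x_3$ are constant on $\ell$ and are not integers. So $\ell$ misses the edges of the unit cubical tiling, and in particular it lies in $U_+$. Since
\[
\ell(2)=y+2u\qquad\text{and}\qquad\ell(2/7)=Ry+(0,0,2),
\]
the segments $\ell[0,2]$ and $\ell[0,2/7]$ project to loops in $Q_0=U_+/E$. Let $\gamma,g\in\Gamma_0$ be the elements they represent.

\begin{lemma}\label{words}
The element $\gamma$ lies in $C$. The isometry $\theta_+(\gamma)$ is translation by $2u$, while $\theta_-(\gamma)$ has order two. The loop $g$ has a closed lift to $N_-$ on which $\phi_{N_-}=\pm1$.
\end{lemma}

\begin{proof}
We read off $\gamma$ from the walls that $\ell[0,2]$ crosses. A wall with $x_j$ even contributes $a_j$, and one with $x_j$ odd contributes $b_{j-1}$. Each of these two letters occurs $u_j$ times. The claim about $\theta_+$ is clear. The $j$th coordinate of $\theta_-(\gamma)$ is given by the subword in $a_j$ and $b_{j+1}$, which has length $u_j+u_{j-1}$. For $j=1$ and $j=2$ the lengths are 5 and 3, so we get reflections. For $j=3$, the letter $a_3$ occurs when $56\tau=15,43,71,99$, and $b_1$ occurs when $56\tau=26,82$. So the subword is $a_3b_1a_3a_3b_1a_3=1$, and $\theta_-(\gamma)$ is a half-turn.

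The segment $\ell[0,2/7]$ crosses only the walls $x_3=1$ and $x_3=2$, so $g=b_2a_3r$. Hence $\theta_-(g)(x)=(2-x_3,\,x_1,\,-x_2)$. Conjugating by $\mathrm{diag}(-1,-1,1)\in E$ gives $x\mapsto Rx-(2,0,0)$. This lies in $H$ and changes $h$ by $-1$.
\end{proof}

The loop $\gamma$ has a double point at the image of $y$, with $g$ as one of the resulting subloops. This point is non-singular in $Q_0$, and the two branches have independent directions there. After a $C^1$-small perturbation, the loop misses the singular set and has no other double point. Resolving the double point in the two possible ways gives knots $K'$ and $K''$, which represent $\gamma$ and differ by a crossing change. Let $K$ be one of them; we will say which in Lemma~\ref{alex}.

The lifts of $K$ to $U_+$ have tangent directions close to the vectors $Su$ with $S\in\Tet$. As $2h(Su)=\pm1\pm2\pm4$ is never zero, \emph{all lifts of $K$ to $U_+$ are transverse to the level sets of $h$}.

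The next lemma is closely related to results on complements of straight rods in the 3-torus \cite{HP, Hui}. Since $K$ is not quite straight, we give a proof.

\begin{lemma}\label{hyperbolic}
The exterior $X$ of $K$ in $Q_0$ is a finite volume hyperbolic orbifold.
\end{lemma}

\begin{proof}
The orbifold $X$ has a regular cover $Y$ with group $\Tet$, which is the complement of 15 curves in $\TT^3=\RR^3/2\ZZ^3$. Three of the curves are rods, and the other twelve have the homology classes $Su$. All 15 classes are primitive, and no two are proportional. The curves are transverse to the fibration $h\colon\TT^3\to\RR/\ZZ$. So $Y$ is the mapping torus of a homeomorphism $f$ of a punctured torus, and $f$ is isotopic to the identity on the closed torus.

If $f$ were periodic, all 15 classes would be proportional. Suppose that $f$ is reducible, so that the orbit of a reducing curve sweeps out a torus in $Y$. If the curve is essential in the closed fiber, this torus is non-zero in $H_2(\TT^3)$. That is impossible, as it misses the three rods. Otherwise the curve bounds a disc with $n\ge2$ punctures, and the disc sweeps out a solid torus. Since no two classes are proportional, this solid torus contains only one of the 15 curves. The class of that curve is then divisible by $n$, a contradiction.

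So $f$ is pseudo-Anosov and $Y$ is hyperbolic \cite{ThurstonII}. By the Orbifold Theorem \cite{BLP}, so is $X$.
\end{proof}

\section{Generic fibered and non-fibered pairs}\label{pairs}

This section proves:

\begin{theorem}\label{examples}
Infinitely many commensurability classes contain generic mod 2 knot complements $M_+$ and $M_-$, of equal volume, such that $M_+$ fibers over $S^1$ and $M_-$ does not. Moreover, the Alexander polynomial of $M_-$ is not monic, and $\pi_1(M_-)$ has a non-abelian reducible representation which is non-integral.
\end{theorem}

Let $T$ be the boundary torus of $X$ around $K$, with meridian $\mu$ and a longitude $\lambda$. We consider only slopes
\[
s=p\mu+q\lambda\quad\text{with $\gcd(p,q)=1$ and $12\mid q$},
\]
and we put $z(s)=q/2p$. The numbers $z(s)$ are dense in $\RR$. Let $Q(s)$ be the Dehn filling of $X$ along $s$. By the Hyperbolic Dehn Surgery Theorem for orbifolds \cite{DM}, after discarding finitely many slopes we may assume that $Q(s)$ is hyperbolic, with volume less than that of $X$. Moreover, the core of the filling is a geodesic whose length tends to 0 as $s\to\infty$, while the lengths of the other primitive closed geodesics stay bounded below.

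Let $W_\pm\subset N_\pm$ be the preimage of $X$. The tori $T_j$ of $\partial W_\pm$ lying over $T$ correspond to the cycles of $\theta_\pm(\gamma)$ on $E/H$. Each has a basis $\mu_j,\lambda_j$ mapping to $\mu$ and $m_j\lambda$, where $m_j$ is the length of the cycle. Translation by $6u$ lies in every conjugate of $H$, so $m_j\in\{1,3\}$ for $W_+$. The half-turn $\theta_-(\gamma)$ acts freely on $E/H$, since $H$ is torsion-free. So for $W_-$ there are six tori, each with $m_j=2$.

In both cases $s$ lifts to the slopes $p\mu_j+(q/m_j)\lambda_j$. Filling along these gives manifolds $M_\pm(s)$ that cover $Q(s)$ with degree 12. The lifted slopes are congruent to $\mu_j$ modulo 2, so
\[
H_1(M_\pm(s);\FF)\cong H_1(N_\pm;\FF)\cong\FF .
\]
Thus $M_+(s)$ and $M_-(s)$ are commensurable mod 2 knot complements of equal volume.

\begin{lemma}\label{fibers}
If $|z(s)|$ is small enough, then $M_+(s)$ fibers.
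\end{lemma}

\begin{proof}
Since the lifts of $K$ are transverse to $h$, the class $\phi=\phi_{N_+}$ restricts to a fibered class on $W_+$, with $\phi(\lambda_j)\neq0$ for every $j$. Let $d$ be the number of tori $T_j$, and consider the linear maps
\[
e_z\colon H^1(W_+;\RR)\to\RR^d,\qquad
\psi\mapsto\bigl(\psi(\mu_j)+(2z/m_j)\,\psi(\lambda_j)\bigr)_j .
\]
The kernel of $e_0$ is $H^1(N_+;\RR)=\RR\phi$. Also $b_1(W_+)\ge d+1$, as $W_+$ has $d+1$ boundary tori. So $e_0$ is onto, and for small $z$ the kernel of $e_z$ is a line close to $\RR\phi$.

The fibered classes form an open cone \cite{ThurstonNorm}. Hence for small $z(s)$ there is an integral fibered class that is non-zero on each $T_j$ and vanishes on the filling slopes. Its fibers meet each $T_j$ in curves of the filling slope, so the fibration extends over $M_+(s)$.
\end{proof}

\begin{lemma}\label{alex}
For a suitable choice of $K\in\{K',K''\}$, there is a closed countable set $\mathcal Z\subset\RR$ such that, whenever $z(s)\notin\mathcal Z$, the Alexander polynomial of $M_-(s)$ has a root that is not an algebraic integer.
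\end{lemma}

\begin{proof}
As $\theta_-(\gamma^2)=1$, the class $\phi_{N_-}$ vanishes on the six tori $T_j$. So it extends over every filling of them, and each $T_j$ lifts to the infinite cyclic cover $\widetilde W$ of $W_-$. Fix such lifts. The infinite cyclic cover of $N_-$ is the product of the fiber with $\RR$, so its homology groups are torsion $\ZZ[t^{\pm1}]$-modules. Therefore the $\mu_j$ form a basis of $H_1(\widetilde W)\otimes\QQ(t)$. Write
\[
\lambda_i=\sum_j L_{ij}(t)\,\mu_j .
\]
The $6\times6$ matrix $L$ is the matrix of equivariant linking numbers of the preimage of $K$.

We first claim that, up to a unit,
\begin{equation}\label{det}
\Delta_{M_-(s)}(t)=p^6\,\Phi(z(s),t),\qquad\text{where}\quad
\Phi(z,t)=\Delta_{N_-}(t)\det\bigl(I+zL(t)\bigr).
\end{equation}
Take a presentation matrix for $H_1(\widetilde W)$ with $n$ columns; it has rank $n-6$. Adding six rows for the filling slopes gives a presentation of the Alexander module of the filled manifold. A non-zero $n\times n$ minor must use all six new rows. It equals $\det(pI+\frac q2L)$ times an element of $\QQ(t)$ that depends only on which old rows are used. Taking greatest common divisors, and comparing with the case $(p,q)=(1,0)$, gives \eqref{det}.

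Next we choose $K$ so that $\tr L(t)$ is not constant. Passing from $K'$ to $K''$ changes twelve crossings in $N_-$, all with the same sign $\epsilon$. A crossing change between the chosen lift of the $i$th component and the $t^m$-translate of that of the $j$th adds $\epsilon t^{\pm m}$ to $L_{ij}$ and $\epsilon t^{\mp m}$ to $L_{ji}$. So, apart from a constant coming from the framings, the two traces differ by
\[
\epsilon\sum(t^m+t^{-m}),
\]
summed over the crossings with $i=j$. The closed lift of $g$ in Lemma~\ref{words} gives a term with $m=\pm1$, and there is no cancellation. Hence at least one of the two traces is non-constant, and we take $K$ accordingly.

By \eqref{det}, $\Phi(z,t)$ is a Laurent polynomial in $t$ for infinitely many rational $z$. By interpolation, it is a finite sum $\sum_i c_i(z)t^i$ with $c_i\in\QQ[z]$. Let $c_{\mathrm{top}}$ be its highest non-zero coefficient. If every ratio $c_i/c_{\mathrm{top}}$ were constant, then $\det(I+zL)=\Phi(z,t)/\Phi(0,t)$ would not depend on $t$. But its coefficient of $z$ is $\tr L(t)$. So some ratio $c_i/c_{\mathrm{top}}$ is a non-constant rational function.

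Let $\mathcal Z$ consist of the real $z$ at which $c_{\mathrm{top}}$ vanishes or this ratio is an integer. This set is closed and countable. For $z(s)\notin\mathcal Z$, dividing $\Delta_{M_-(s)}$ by its leading coefficient gives a rational polynomial with a non-integer coefficient. Its roots cannot all be algebraic integers.
\end{proof}

It remains to prove genericity. We use the standard device of drilling a short geodesic out of the commensurator orbifold; compare \cite{CDHMMW}.

\begin{lemma}\label{generic}
For all but finitely many $s$, the manifolds $M_\pm(s)$ are generic.
\end{lemma}

\begin{proof}
There are only finitely many arithmetic orbifolds of bounded volume \cite{Borel}, and the core geodesics get arbitrarily short. So $Q(s)$ is non-arithmetic for all but finitely many $s$. Let $\Gamma_s^*$ be the commensurator of $\Gamma_s=\pi_1(Q(s))$. The volumes of hyperbolic 3-orbifolds are bounded below, so $[\Gamma_s^*:\Gamma_s]$ is bounded independently of $s$.

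Let $\mathcal A\subset\HH^3$ be the preimage of the core geodesic. Any $\Gamma_s^*$-conjugate of the core element has a bounded power in $\Gamma_s$. For large $s$, this power has such a small translation length that its axis lies in $\mathcal A$. Thus $\Gamma_s^*$ preserves $\mathcal A$.

Removing thin invariant tubes about $\mathcal A$ gives a finite orbifold covering $X\to X^*$. The torus $T$ is the full preimage of a boundary component $T^*$ of $X^*$, so
\[
\pi_1(X^*)=\pi_1(X)\,\pi_1(T^*).
\]
Being the quotient of the boundary of a tube, $T^*$ is a torus or a pillowcase. So $\pi_1(T^*)$ acts on $\pi_1(T)$ by $\pm1$. It follows that every $\pi_1(X^*)$-conjugate of an element of $\pi_1(T)$ is conjugate in $\pi_1(X)$ to that element or its inverse.

Applied to $\mu$, this shows that the kernel of $\pi_1(X)\to\Gamma_0$ is normal in $\pi_1(X^*)$. Let $G$ be the quotient of $\pi_1(X^*)$ by this kernel; it contains $\Gamma_0$ with finite index. Applied to $\lambda$, it shows that
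\begin{equation}\label{conj}
\text{every $G$-conjugate of $\gamma$ is conjugate in $\Gamma_0$ to $\gamma^{\pm1}$.}
\end{equation}
Now $G$ acts by conjugation on a finite index normal subgroup contained in $\Gamma_0$. By Mostow rigidity, this gives a homomorphism $G\to\Isom(\HH^3)$ that is the identity on $\Gamma_0$. Its image is discrete, and so lies in $\Lambda$ by Lemma~\ref{maximal}.

Suppose that the cusp of $\HH^3/\Gamma_s^*$ is not flexible. Then the corresponding cusp group of $X^*$ contains an element that acts as a rotation of order at least three on a finite index group of translations in the pillowcase cusp group of $X$. The latter cusp group maps isomorphically to the stabilizer of $\infty$ in $\Gamma_0$. So the image $\sigma\in\Lambda$ of this element fixes $\infty$ and is a rotation of order at least three. As $\sigma$ preserves $\Omega$, its order is four.

By Lemma~\ref{words}, $\gamma^2\in C\cap\ker\theta_-$. Hence $\sigma\gamma^2\sigma^{-1}\in\ker\theta_+$ by Lemma~\ref{swap}. Then \eqref{conj} gives $\theta_+(\gamma^2)=1$, whereas $\theta_+(\gamma^2)$ is translation by $4u$. This contradiction shows that the cusp is flexible.
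\end{proof}

\begin{proof}[Proof of Theorem~\ref{examples}]
The complement of $\mathcal Z$ is open and dense, and the numbers $z(s)$ are dense. So infinitely many slopes satisfy the conditions of Lemmas~\ref{fibers}, \ref{alex}, and~\ref{generic} simultaneously. For these, $M_\pm=M_\pm(s)$ are generic and $M_+$ fibers.

The Alexander polynomial of $M_-$ has a root $\alpha$ that is not an algebraic integer. So it is not monic, and $M_-$ does not fiber. By de Rham's theorem, in the form of \cite[Thm.~5.2]{CD}, there is a non-abelian reducible representation of $\pi_1(M_-)$ in which an element with $\phi_{M_-}=1$ has eigenvalues $\alpha^{\pm1/2}$. This representation is non-integral.

Finally, the commensurator orbifolds contain arbitrarily short geodesics as $s\to\infty$. So infinitely many commensurability classes occur.
\end{proof}

\begin{rmk}
By Theorem~\ref{main}, these manifolds have hidden symmetries even though they are generic, which cannot happen for knots in $S^3$. For the same reason, none of the non-integral reducible representations of $\pi_1(M_-)$ has its character on $X_0(M_-)$.
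\end{rmk}

\begin{rmk}
The exponent $n$ in the definition of $H$ gives a surjection $\pi_1(M_\pm)\to\ZZ/3\ZZ$ that kills the cusp group. So $M_\pm$ are not knot complements in integral homology spheres. We do not know whether there is a generic pair as in Theorem~\ref{examples} in integral homology spheres. By Theorem~\ref{main}, both members of such a pair would have hidden symmetries, and their commensurator would contain $A_4$.
\end{rmk}

\end{document}
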